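# Riemann–Hilbert problems and the global Cauchy problem for families of commuting operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $N$-wave type equations which express the commutativity of a family of operators of degree $k$ in the spectral parameter. For the compact real form of any simple Lie algebra we prove that arbitrary smooth data on a regular line extend to a unique smooth solution on the whole Cartan subalgebra. On every compact set this solution comes from a Riemann–Hilbert problem with canonical normalization. For $k\ge2$ and rank at least two the result is sharp: every noncompact real form has compactly supported data that blow up. We also determine which diagonal $\mathbb Z_2$-reductions are globally solvable.

## 1. Introduction

The $N$-wave equations are among the basic integrable nonlinear evolution equations (NLEE) [1, 2]. Gerdjikov [3] generalized them by applying the Zakharov–Shabat theorem [4] to a Riemann–Hilbert problem (RHP) on the contour $\lambda^k\in\mathbb R$. He obtained commuting operators of degree $k$ in $\lambda$, and for $k=2$ new 3-wave equations with cubic and derivative nonlinearities. Further models, reductions and soliton solutions are given in [5, 6, 7]. The construction assumes that the RHP has a solution. It does not say which solutions of the NLEE are obtained, or whether they stay regular.

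For $k=1$ and rapidly decreasing data the inverse scattering method was made rigorous by Beals and Coifman [8]. Terng and Uhlenbeck [9, 10] constructed global solutions under the $su(n)$ reality condition. Brander [11] proved that dressing is global for compact real forms.

The closest work on the existence side is Zhou's. He proved a vanishing lemma for Schwarz symmetric RHP [12], treated spectral singularities by adding a large circle to the contour [13], and extended inverse scattering to rational dependence on $\lambda$ [14]. These tools give large-data global existence for the derivative NLS equation [15]. The theory in [12–15] concerns decaying potentials.

Here we settle the question of global solvability for the systems of [3] with $k\geq2$, under the Hermitian reality conditions and diagonal $\mathbb Z_2$-reductions described below. We allow every simple Lie algebra and make no assumption on the size, decay or spectrum of the data. The existence proof combines finite propagation speed with a $\bar\partial$ version of Zhou's argument. The converse, which produces blow-up in all remaining cases, uses the dressing method on suitably chosen backgrounds.

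In Section 2 we introduce the equations and state the two theorems. Section 3 proves uniqueness, and Section 4 constructs and solves the RHP. Section 5 treats singular dressing factors, which Section 6 applies to the noncompact reductions. Section 7 specializes the results to the 3-wave equations. We end with a short discussion.

## 2. Jets of order $k$ and their reductions

Let $\mathfrak g$ be a complex simple Lie algebra with Cartan subalgebra $\mathfrak h$ and root system $\Delta$. Let $\mathfrak m$ be the sum of the root spaces and $\mathfrak a$ the real span of the coroots. We realize $\mathfrak g$ by matrices so that $\mathfrak g^\dagger=\mathfrak g$ and the elements of $\mathfrak a$ are real and diagonal. The equations below do not depend on the realization.

A *sign character* is a homomorphism from the root lattice to $\{\pm1\}$. Fix one, $\epsilon$. Let $\eta$ be a diagonal matrix with $\eta^2=1$ and $\eta E_\alpha\eta=\epsilon(\alpha)E_\alpha$ for all root vectors $E_\alpha$; it exists, for example, in the adjoint realization. Put
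$$F^\star(\lambda)=\eta F(\bar\lambda)^\dagger\eta .$$
The elements of $\mathfrak g$ with $X^\star=-X$ form a real form, which is compact exactly when $\epsilon\equiv1$. Every real form containing $i\mathfrak a$ arises in this way. Roots with $\epsilon(\alpha)=-1$ are called noncompact.

The unknown is
$$Q(x,\lambda)=\sum_{l=1}^kQ_l(x)\lambda^{-l},\qquad x\in\mathfrak a,\quad Q_l\in\mathfrak m,\quad Q^\star=-Q. \tag{1}$$
Its jets of order $k$ are
$$A_H=\big(\lambda^ke^{Q}He^{-Q}\big)_+,\qquad H\in\mathfrak a,$$
where $(\cdot)_+$ is the polynomial part at $\lambda=\infty$. The NLEE of [3] are
$$[\,i\partial_H-A_H,\ i\partial_K-A_K\,]=0\qquad\text{for all }H,K\in\mathfrak a,\ \lambda\in\mathbb C. \tag{2}$$
The variables of [3] enter through the combination $x=\sum x_sJ_s+tK$. We fix a regular element $J\in\mathfrak a$ and prescribe
$$Q(sJ,\lambda)=Q^0(s,\lambda),\qquad s\in\mathbb R. \tag{3}$$

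For even $k$ one may add a $\mathbb Z_2$-reduction [16, 3]. Let $\sigma\not\equiv1$ be a second sign character, realized by a diagonal matrix $D$, and require
$$DQ(x,-\lambda)D=Q(x,\lambda). \tag{4}$$
Roots with $\sigma(\alpha)=1$ are called even, and the others odd.

For $x\in\mathfrak a$ let $I(x)$ be the smallest interval containing all the numbers $\alpha(x)/\alpha(J)$, $\alpha\in\Delta$.

**Theorem 1.** *Let $\epsilon\equiv1$ and $k\ge1$.*

*(a) For every smooth $Q^0$ of the form (1), problem (2), (3) has exactly one smooth solution on $\mathfrak a$. The value $Q(x)$ depends only on $Q^0|_{I(x)}$. The map $Q^0\mapsto Q$ is continuous for locally uniform convergence of all derivatives.*

*(b) On every compact subset of $\mathfrak a$ we have $A_H=(\lambda^k\xi H\xi^{-1})_+$, where $\xi$ solves an RHP with canonical normalization $\xi(x,\infty)=1$. The contour is $\{|\lambda|=R\}\cup\{\lambda^k\in\mathbb R,\ |\lambda|\ge R\}$ for some $R$, and the sewing function has the form $e^{-i\lambda^kx}G_0(\lambda)e^{i\lambda^kx}$.*

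We call the Cauchy problem *globally solvable* if all smooth data obeying the imposed reductions extend to smooth solutions on $\mathfrak a$.

**Theorem 2.** *Let $\operatorname{rank}\mathfrak g\ge2$ and $k\ge2$, and let $J$ be any regular element.*

*(a) Problem (2), (3) is globally solvable if and only if $\epsilon\equiv1$.*

*(b) For even $k$, problem (2), (3) with the reduction (4) is globally solvable if and only if $\epsilon\equiv1$ or $\epsilon=\sigma$.*

*In all other cases there are smooth compactly supported data whose solution becomes unbounded in finite time.*

We shall use the following normal form repeatedly.

**Lemma 1.** *Let $\xi$ be the exponential of a $\mathfrak g$-valued formal series in $\lambda^{-1}$ without constant term. Then the polynomials $(\lambda^k\xi H\xi^{-1})_+$ are the jets $A_H$ of a unique $Q=\sum_{l\le k}Q_l\lambda^{-l}$ with $Q_l\in\mathfrak m$. This $Q$ is determined by $A_J$, and its coefficients are polynomials in those of $\xi$. If $A_J^\star=A_J$, then $Q^\star=-Q$. If $k$ is even and $DA_J(-\lambda)D=A_J(\lambda)$, then (4) holds.*

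*Proof.* Order by order we can write $\xi=e^Pe^Z$, with $P$ an $\mathfrak m$-valued series and $Z$ an $\mathfrak h$-valued one. Take for $Q$ the first $k$ terms of $P$. The coefficient of $\lambda^{k-l}$ in $A_J$ is $[Q_l,J]$ plus a polynomial in $Q_1,\dots,Q_{l-1}$, so $A_J$ determines $Q$. The last two claims follow, because $-Q^\star$ has the jet $A_J^\star$ and $DQ(-\lambda)D$ has the jet $DA_J(-\lambda)D$. ∎

## 3. Finite propagation speed

**Lemma 2.** *Let $\epsilon$ be arbitrary, and let $T(x)$ be the closed triangle with vertex $x$ and base $I(x)J$. Two smooth solutions of (2) defined near $T(x)$ which agree on the base agree on $T(x)$.*

*Proof.* We may assume $x\notin\mathbb RJ$. Put $K=x$ and use the coordinates $sJ+tK$. Let $\vartheta_H=e^{-Q}\partial_He^Q$. Then
$$\partial_KA_J=\lambda^ke^Q[\vartheta_K,J]e^{-Q}+O(\lambda^{-1}),$$
and similarly with $J$ and $K$ exchanged. Equation (2) reads $i\partial_KA_J-i\partial_JA_K+[A_J,A_K]=0$, so
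$$i\lambda^k\big([\vartheta_K,J]-[\vartheta_J,K]\big)=-e^{-Q}[A_J,A_K]e^{Q}+O(\lambda^{-1}). \tag{5}$$

The coefficient of $\lambda^{-l}$ in $\vartheta_H$ is $\partial_HQ_l$ plus terms linear in $\partial_HQ_j$, $j<l$, with polynomial coefficients. Hence the $\mathfrak m$-parts of the first $k$ coefficients form a vector $\Theta(Q)\partial_HQ$, where $\Theta(Q)$ is a unipotent matrix polynomial in $Q$. The root components of (5) at the orders $\lambda^{k-1},\dots,\lambda^0$ give
$$\Theta(Q)\partial_tQ-V\Theta(Q)\partial_sQ=F(Q).$$
Here $F$ is a polynomial, and $V$ acts on the $\alpha$-components as the real number $\alpha(K)/\alpha(J)$.

If $Q'$ is a second solution, put $z=\Theta(Q)(Q-Q')$. Subtracting the two equations gives $|(\partial_t-V\partial_s)z|\le C|z|$ on $T(x)$. The backward characteristics of this diagonal operator stay in $T(x)$ until they meet the base. Integration along them and Gronwall's inequality give $z=0$. ∎

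Since (2) is translation invariant, the lemma also applies to translated triangles.

## 4. RHP with canonical normalization for arbitrary data

In this section $\epsilon\equiv1$ and $\eta=1$. We use the adjoint realization, so $\mathfrak g$ is the Lie algebra of the group $\mathfrak G=\operatorname{Aut}\mathfrak g$. Let $\mathfrak n_\pm$ be the sums of the root spaces with $\pm\alpha(J)>0$. Let $\mathfrak N_+$ and $\mathfrak B_-$ be the connected subgroups with Lie algebras $\mathfrak n_+$ and $\mathfrak h+\mathfrak n_-$.

Assume first that $Q^0$ is supported in a finite interval $(0,b)$, and let $A^0(s,\lambda)$ be its jet $A_J$. We construct fundamental analytic solutions (FAS) of Beals–Coifman type for large $\lambda$.

**Lemma 3.** *There is $R_0$ such that, on $\Omega=\{|\lambda|>R_0,\ \operatorname{Im}\lambda^k>-1\}$, the equation*
$$i\partial_s\xi=A^0\xi-\lambda^k\xi J,\qquad 0\le s\le b, \tag{6}$$
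*has a $\mathfrak G$-valued solution $\xi^+$ which is holomorphic in $\lambda$ and tends to $1$ as $\lambda\to\infty$, uniformly in $s$. Moreover $\xi^+(0,\lambda)=e^{y(\lambda)}$, where $y\in\mathfrak n_+$ is holomorphic and $y=O(|\lambda|^{-N})$ for every $N$.*

*Proof.* Fix $N\ge0$. We first find $\xi_N=e^Pe^Z$, with
$$P=\sum_{l=1}^{k+N}P_l(s)\lambda^{-l}\in\mathfrak m,\qquad Z=\sum_{l=1}^{N}Z_l(s)\lambda^{-l}\in\mathfrak h,$$
such that
$$\xi_N^{-1}A^0\xi_N-i\xi_N^{-1}\partial_s\xi_N=\lambda^kJ+\rho_N,\qquad \rho_N=O(\lambda^{-N-1}). \tag{7}$$

Take $P_l=Q^0_l$ for $l\le k$ and, for the moment, $Z=0$. The left side of (7) is then $\lambda^kJ+O(\lambda^{-1})$. Adding $P_{k+j}\lambda^{-k-j}$ changes its $\lambda^{-j}$ coefficient by $[J,P_{k+j}]$ and leaves the higher powers of $\lambda$ unchanged. So we can remove the $\mathfrak m$-parts of these coefficients successively. All the $P_l$ vanish near $s=0$ and $s=b$. The factor $e^Z$ adds $-i\partial_sZ$, and we remove the $\mathfrak h$-parts by integration with $Z(0)=0$. Thus $\xi_N(0)=1$ and $\xi_N(b)\in\exp\mathfrak h$.

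Now put $\xi=\xi_Ne^Y$ with $Y\in\mathfrak g$. Since $i\partial_s-\lambda^k\operatorname{ad}J$ is a derivation, (6) becomes
$$i\partial_sY-\lambda^k[J,Y]=F,\qquad F=\frac{\operatorname{ad}Y}{e^{\operatorname{ad}Y}-1}\,\rho_N .$$
We solve it in the form
$$Y_\alpha(s)=-i\int_{s_\alpha}^se^{-i\lambda^k\alpha(J)(s-s')}F_\alpha(s')\,ds'.$$
Here $s_\alpha=b$ if $\alpha(J)>0$. For the negative roots, and for the $\mathfrak h$-component ($\alpha=0$), we take $s_\alpha=0$.

For $\operatorname{Im}\lambda^k>-1$ the kernels are bounded by $e^{b|\alpha(J)|}$. For large $|\lambda|$ the system is therefore a contraction on a small ball of $C([0,b],\mathfrak g)$. Its solution is holomorphic in $\lambda$ and is $O(\lambda^{-N-1})$. By construction $\xi(0)=e^{Y(0)}\in\mathfrak N_+$ and $\xi(b)\in\mathfrak B_-$.

Two solutions of (6) with these boundary properties differ by a right factor $e^{-i\lambda^ksJ}Ce^{i\lambda^ksJ}$, with $C\in\mathfrak N_+\cap\mathfrak B_-=\{1\}$. So for large $\lambda$ the solution does not depend on $N$. Take $R_0$ from the case $N=0$, and put $y=Y(0)$. ∎

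Because $A^{0\star}=A^0$, the function $\xi^-=((\xi^+)^\star)^{-1}$ solves (6) on $\bar\Omega=\{\bar\lambda:\lambda\in\Omega\}$. Write $f^+=e^{y}$ and $f^-=e^{-y^\star}$ for the values of $\xi^\pm$ at $s=0$.

We glue $f^+$, $f^-$ and $1$ into one smooth function. This replaces the jumps by a $\bar\partial$-derivative, a familiar device in steepest descent analysis [17]. Let $\varphi=\varphi_1(|\lambda|)\varphi_2(\operatorname{Im}\lambda^k)$ with smooth real factors. Here $\varphi_1$ passes from $0$ to $1$ on $[R_0+1,R_0+2]$, and $\varphi_2$ does so on $[-\frac12,\frac12]$. Put
$$f=\exp\big(\varphi y-(\varphi y)^\star\big),\qquad \omega=f^{-1}\bar\partial f .$$
Then $f^\star=f^{-1}$, and $f=f^\pm$ for large $\lambda$ with $\pm\operatorname{Im}\lambda^k\ge\frac12$. Also $\bar\partial(\varphi y)=y\bar\partial\varphi$ and $\bar\partial(f^\star)=(\bar\partial f)^\star$. It follows that
$$\omega:\mathbb C\to\mathfrak g\ \text{ is smooth and rapidly decreasing},\quad \omega^\star=-\omega,\quad \operatorname{Im}\lambda^k\text{ is bounded on }\operatorname{supp}\omega. \tag{8}$$

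**Lemma 4.** *Let $\omega$ satisfy (8), and put $\omega_x=e^{-i\lambda^kx}\omega\, e^{i\lambda^kx}$. For every $x\in\mathfrak a$ the problem*
$$\bar\partial M=M\omega_x,\qquad M(x,\infty)=1, \tag{9}$$
*has a unique solution continuous on the Riemann sphere. With $\Psi=Me^{-i\lambda^kx}$, the functions $i\partial_H\Psi\,\Psi^{-1}$ equal $(\lambda^kMHM^{-1})_+$ and are the jets of a smooth solution of (1), (2) on $\mathfrak a$.*

*Proof.* By Liouville's theorem, (9) is equivalent to $(1-\mathcal C_x)M=1$, where
$$(\mathcal C_xM)(\lambda)=\frac1\pi\int_{\mathbb C}\frac{M(\zeta)\omega_x(\zeta)}{\lambda-\zeta}\,d^2\zeta .$$
By (8), $\omega_x$ is smooth in $x$ in every polynomially weighted sup norm. Hence $\mathcal C_x$ is a compact operator on continuous functions on the sphere, and it is smooth in $x$. Solutions are smooth in $\lambda$ by elliptic regularity.

We show that $1-\mathcal C_x$ is injective. Let a row vector satisfy $m=\mathcal C_xm$. Since $\omega_x^\star=-\omega_x$, the scalar function $m(\lambda)m(\bar\lambda)^\dagger$ is entire. It vanishes at infinity, so it is zero. Hence $m=0$ on the real axis.

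On any sufficiently small disc, a Neumann series gives an invertible solution $\Phi$ of $\bar\partial\Phi=\Phi\omega_x$, and $m\Phi^{-1}$ is holomorphic there. So $m$ obeys the identity theorem, and $m\equiv0$. By the Fredholm alternative $M$ exists, is unique and is smooth in $x$.

Next, $\det M$ and $MM^\star$ are entire and equal $1$ at infinity, so both equal $1$. Since $\omega_x$ is a derivation of $\mathfrak g$, the Lie bracket transported by $M$ is entire too, and hence constant. Thus $M\in\mathfrak G$.

Expanding the kernel of $\mathcal C_x$ gives the asymptotic series
$$M\sim1+\sum_{l\geq1} M_l(x)\lambda^{-l},\qquad M_l=\frac1\pi\int\zeta^{l-1}M\omega_x\,d^2\zeta ,$$
with smooth coefficients. It also gives $\partial_HM=O(\lambda^{-1})$.

Finally, $\bar\partial\Psi=\Psi\omega$ with $\omega$ independent of $x$. Therefore
$$i\partial_H\Psi\,\Psi^{-1}=i\partial_HM\,M^{-1}+\lambda^kMHM^{-1}$$
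is entire, and so equals the polynomial $(\lambda^kMHM^{-1})_+$. This polynomial is $\star$-invariant, and Lemma 1 provides $Q$. The operators commute because they all annihilate the invertible matrix $\Psi$. ∎

**Proof of Theorem 1.** *The initial data.* Let $Q^0$ be supported in $(0,b)$, and let $Q$ be the solution given by Lemma 4. Let $\chi^0$ solve $i\partial_s\chi^0=A^0\chi^0$ with $\chi^0(0)=1$; it is entire in $\lambda$. For $0\le s\le b$, the function $\tilde M=\chi^0fe^{i\lambda^ksJ}$ satisfies $\bar\partial\tilde M=\tilde M\omega_{sJ}$. For large $\lambda$ with $\pm\operatorname{Im}\lambda^k\ge0$,
$$\tilde M=\xi^\pm(s,\lambda)\,e^{-i\lambda^ksJ}\big[(f^\pm)^{-1}f\big]e^{i\lambda^ksJ}.$$
The square bracket equals $1$ for $|\operatorname{Im}\lambda^k|\ge\frac12$. In the remaining region it is $1+O(\lambda^{-\infty})$ and the exponentials are bounded. So $\tilde M\to1$, and $\tilde M=M(sJ,\cdot)$ by uniqueness. Thus $\Psi(sJ)=\chi^0f$ and $A_J(sJ)=A^0(s)$. By Lemma 1, $Q=Q^0$ on $[0,b]J$.

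*Arbitrary data.* Multiply $Q^0$ by a real cut-off function equal to $1$ on $[-L,L]$. After a translation the previous step applies, and gives a solution on $\mathfrak a$ with the data $Q^0$ on $[-L,L]J$. By Lemma 2, the solutions for $L$ and for $L'>L$ agree on $\{x:I(x)\subset[-L,L]\}$. The interiors of these sets exhaust $\mathfrak a$. This proves existence. Uniqueness and the dependence on $Q^0|_{I(x)}$ follow from Lemma 2.

*Continuity.* Take a convergent sequence of data and fix the cut-off. For each $N$, the constants in Lemma 3 involve finitely many derivatives of the data, so they can be chosen uniformly. The functions $y$ converge locally uniformly and satisfy uniform bounds $O(|\lambda|^{-N})$. Hence the $\omega$ converge in every weighted sup norm. So $(1-\mathcal C_x)^{-1}$ and the $M_l$ converge locally uniformly with all $x$-derivatives, and therefore so does $Q$.

*The RHP.* On a compact set, $Q$ agrees with a solution with cut-off data. For that solution $\chi=\Psi f^{-1}$ is entire in $\lambda$. Take $R>R_0$ and put
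$$\xi=\chi e^{i\lambda^kx}\quad(|\lambda|<R),\qquad \xi=\chi f^\pm e^{i\lambda^kx}\quad(|\lambda|>R,\ \pm\operatorname{Im}\lambda^k>0).$$
As above, $\xi=M(1+O(\lambda^{-\infty}))$ at infinity. The jumps have the stated form, with $G_0=(f^-)^{-1}f^+$ on the rays and $G_0=f^\pm$ on the arcs of the circle. The translation of $x$ only conjugates $G_0$ by an exponential. ∎

## 5. Dressing factors and singular solutions

Now $\epsilon$ is arbitrary. We use the dressing factors of Zakharov–Shabat [4] and Zakharov–Mikhailov [18], written in the transfer matrix form of [19].

Let $Q$ solve (1), (2) on $\mathfrak a$, and let $i\partial_H\chi=A_H\chi$ with $\chi(0,\lambda)=1$. Choose distinct points $\mu_1,\dots,\mu_d$ and nonzero vectors $c_b$. Put
$$n_b(x,\lambda)=\chi(x,\lambda)c_b,\qquad n_b=n_b(x,\mu_b).$$
We need two settings.

**(U)** Here $\mathfrak g=sl(3)$ and $\mu_b\neq\bar\mu_a$ for all $a,b$. Put $\nu_a=\bar\mu_a$ and $l_a=n_a^\dagger\eta$.

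**(O)** Here $\mathfrak g=so(5)$. Coordinates are indexed by $1,2,0,-2,-1$, and the invariant form is $n\cdot n'=n^TSn'=\sum_jn_jn'_{-j}$. We have
$$H=\operatorname{diag}(h_1,h_2,0,-h_2,-h_1),\qquad \eta=\operatorname{diag}(\eta_1,\eta_2,1,\eta_2,\eta_1).$$
The vectors $c_b$ are null. The set of data is closed under $(\mu,n)\mapsto(\bar\mu,\tilde n)$, where $\tilde n=S\eta\bar n$. Put $\nu_a=\mu_a$ and $l_a=n_a^TS$.

In both settings $i\partial_Hl_a=-l_aA_H(\nu_a)$. Define
$$\Gamma_{ab}=\lim_{\lambda\to\mu_b}\frac{l_a\,n_b(x,\lambda)}{\lambda-\nu_a}.$$
This equals $l_an_b/(\mu_b-\nu_a)$, except that in (O) we have $\Gamma_{aa}=0$, because $n_a(x,\lambda)$ is null for all $\lambda$.

Let $\mathbf n$ be the matrix with columns $n_b$ and $\mathbf l$ the matrix with rows $l_a$. Put $\Lambda=\operatorname{diag}(\mu_b)$ and $\Lambda'=\operatorname{diag}(\nu_a)$. Then
$$\Gamma\Lambda-\Lambda'\Gamma=\mathbf l\,\mathbf n. \tag{10}$$
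Where $\det\Gamma\ne0$, let $m_a$ be the columns of $\mathbf n\Gamma^{-1}$ and put
$$p=1-\sum_a\frac{m_al_a}{\lambda-\nu_a}.$$

**Lemma 5.** *(a) Where $\det\Gamma\neq0$, the polynomials $\tilde A_H=(pA_Hp^{-1})_+$ are the jets of a smooth solution $\tilde Q$ of (1), (2). If $Q$ satisfies (4) and the data are closed under $(\mu,n)\mapsto(-\mu,Dn)$, then $\tilde Q$ satisfies (4).*

*(b) Suppose that $\det\Gamma(0)=0$ and that $\det\Gamma(tK)\ne0$ for $-\delta\le t<0$. Then $\tilde Q(tK)$ is unbounded as $t\to0^-$.*

*Proof.* (a) Identity (10) gives $p^{-1}=1+\mathbf n(\lambda-\Lambda)^{-1}\Gamma^{-1}\mathbf l$. In (U) we have $\Gamma^\dagger=-\Gamma$, so $p^\star=p^{-1}$. In (O) we have $\Gamma^T=-\Gamma$, so $p$ is orthogonal. The symmetry of the data in (O) gives $S\eta\,\overline{p(\bar\lambda)}\,\eta S=p(\lambda)$, and again $p^\star=p^{-1}$.

The rational function $E=i\partial_Hp+pA_H-\tilde A_Hp$ vanishes at infinity. By the equation for $l_a$, it has the form
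$$E=\sum_a\frac{r_al_a}{\lambda-\nu_a}$$
for some columns $r_a$. By the definition of $m_a$, the vector $p\,n_b(x,\lambda)$ is holomorphic at $\mu_b$ and vanishes there. The same is then true of
$$E\,n_b(x,\lambda)=(i\partial_H-\tilde A_H)\big(p\,n_b(x,\lambda)\big).$$
So $\sum_ar_a\Gamma_{ab}=0$ for all $b$, and $E=0$.

Hence $i\partial_H(p\chi)=\tilde A_Hp\chi$, and the new operators commute. Also $\tilde A_H=(\lambda^kpe^QHe^{-Q}p^{-1})_+$, and near infinity $\log p$ is $\mathfrak g$-valued up to a scalar. Lemma 1 now provides $\tilde Q$. The additional symmetry of the data gives $Dp(-\lambda)D=p(\lambda)$, and hence (4).

(b) Suppose $\tilde Q(tK)$ is bounded. For each fixed $\lambda\notin\{\nu_a\}$, the matrix $p\chi$ solves a linear ODE in $t$ with bounded coefficients, so $p(tK,\lambda)$ is bounded. Using $d$ different values of $\lambda$, we see that the residues $m_al_a$ are bounded. Since $l_a(0)\neq0$, the $m_a$ are bounded.

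Passing to the limit in $\mathbf n=(m_1,\dots,m_d)\Gamma$ gives $\ker\Gamma(0)\subset\ker\mathbf n(0)$. By (10), the nonzero space $\ker\Gamma(0)$ is then $\Lambda$-invariant. The $\mu_b$ are distinct, so it contains a coordinate vector. Hence some $c_b$ is zero, a contradiction. ∎

## 6. Noncompact reductions

We now prove Theorem 2.

### 6.1. The globally solvable cases

For $\epsilon\equiv1$ apply Theorem 1. If the data satisfy (4), then $DQ(x,-\lambda)D$ is a solution with the same data, so $Q$ satisfies (4).

For even $k$, the invertible substitution $\hat Q(x,\lambda)=Q(i^kx,i\lambda)$ preserves (2) and (4). If $\epsilon=\sigma$ and (4) holds, then $Q_l^\dagger=-(-1)^lQ_l$, which is equivalent to $\hat Q_l^\dagger=-\hat Q_l$. So this case is equivalent to the compact one.

### 6.2. Passing to rank two

In the remaining cases of (a) there is a noncompact root $\gamma$. Since $\Delta$ is irreducible of rank at least two, some root $\alpha\neq\pm\gamma$ is not orthogonal to $\gamma$.

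In the remaining cases of (b) we claim that there is an *even* noncompact root $\gamma$. Suppose not, and let $\mathfrak p_+$ and $\mathfrak p_-$ be the sums of the compact and of the noncompact odd root spaces. Then $[\mathfrak p_+,\mathfrak p_-]=0$, and $\mathfrak p_++[\mathfrak p_+,\mathfrak p_+]$ is an ideal which meets $\mathfrak p_-$ trivially. So $\mathfrak p_-=0$ or $\mathfrak p_+=0$, that is, $\epsilon\equiv1$ or $\epsilon=\sigma$. This proves the claim.

The odd root spaces generate a nonzero ideal, hence all of $\mathfrak g$. So in (b) some odd root $\alpha$ is not orthogonal to $\gamma$.

The roots in the plane of $\alpha$ and $\gamma$ form a system of type $A_2$, $B_2$ or $G_2$. On it $\epsilon\not\equiv1$ in case (a), while $\sigma\not\equiv1$ and $\epsilon\notin\{1,\sigma\}$ in case (b). If the type is $G_2$, we pass to the long roots, which form a closed system $A_2$. Their lattice has index $3$, so distinct sign characters remain distinct on it.

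We obtain a subalgebra $\mathfrak g'\simeq sl(3)$ or $so(5)$. Let $\pi$ be the orthogonal projection of $\mathfrak a$ onto $\mathfrak a'=\mathfrak a\cap\mathfrak g'$. Then $\pi J$ is regular in $\mathfrak g'$. Since $H-\pi H$ commutes with $\mathfrak g'$, every solution $\tilde Q$ for $\mathfrak g'$ gives the solution $\tilde Q\circ\pi$ for $\mathfrak g$.

### 6.3. A criterion for blow-up

We shall choose dressing data for $\mathfrak g'$ so that one of the following holds near $0\in\mathfrak a'$.

- **(i)** $\det\Gamma$ vanishes at $0$ and nowhere else.
- **(ii)** The zeros of $\det\Gamma$ are those of a smooth real function $\tau$ with $\tau(0)=0$, $d\tau_0\neq0$ and $d\tau_0(\pi J)=0$.

Either condition implies blow-up. Choose $K\in\mathfrak a'$ independent of $\pi J$, and let $v=\max_{\alpha\in\Delta}|\alpha(K)/\alpha(J)|$. For small $\delta$, the function $\det\Gamma\circ\pi$ has no zeros on the cone
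$$\{sJ+tK:\ -\delta\le t<0,\ |s|\le v|t|\}.$$
In case (ii) this holds because $\tau=t\,d\tau_0(K)+O(t^2)$ there.

Take the values of $\tilde Q\circ\pi$ on the base $t=-\delta$. Extend them to compactly supported data on the line $t=-\delta$, keeping the reductions, which are linear conditions. By Lemma 2, any solution with these data equals $\tilde Q\circ\pi$ on the cone. By Lemma 5(b) it is unbounded at the vertex. A translation moves the initial line to $\mathbb RJ$.

From now on we write $\mathfrak g$ and $J$ for $\mathfrak g'$ and $\pi J$.

### 6.4. The background

Take a root $\alpha$ with a real root vector $E_\alpha$, a real number $q$, and the constant potential
$$Q=\lambda^{1-k}q\,\big(E_\alpha-\epsilon(\alpha)E_\alpha^T\big).$$
Here we use $k\geq2$. The jets are
$$A_H=\lambda^kH-\lambda q\,\alpha(H)\big(E_\alpha+\epsilon(\alpha)E_\alpha^T\big)+Z_H,$$
where $Z_H\in\mathfrak a$ vanishes unless $k=2$.

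Write $H=H_0+\frac12\alpha(H)\alpha^\vee$. Then $A_H=\lambda^kH_0+\alpha(H)C(\lambda)$, where $C$ lies in the $sl(2)$ of $\alpha$ and commutes with $H_0$. So the jets commute, $Q$ solves (2), and $\chi=\exp(-iA_x)$. If $k$ is even and $\alpha$ is odd, then $Q$ satisfies (4).

Put $\mu=e^{i\pi/2k}$, so that $\mu^k=i$ and the points $\pm\mu,\pm\bar\mu$ are distinct. Put $n(x)=\chi(x,\mu)c$. For $q=0$ this is $e^xc$.

Let $c$ be real, let $\eta'$ be a real diagonal matrix, and put $\tau=n^\dagger\eta'n$. Then
$$d\tau_0(H)=2c^T\eta'Hc-2q\,\operatorname{Im}\mu\;\alpha(H)\;c^T\eta'\big(E_\alpha+\epsilon(\alpha)E_\alpha^T\big)c . \tag{11}$$
Suppose that the first term is not a multiple of $\alpha$, and that the last factor is nonzero. Then a suitable $q$ makes $d\tau_0(J)=0$ while $d\tau_0\ne0$.

### 6.5. The dressing data

Without (4) we use the pair $(\mu,n)$, together with $(\bar\mu,\tilde n)$ in (O). Then $\det\Gamma$ vanishes exactly where $n^\dagger\eta n$ does.

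With (4) we add the images of these pairs under $(\mu,n)\mapsto(-\mu,Dn)$. Let $n=n^e+n^o$ be the splitting into the $+1$ and $-1$ eigenvectors of $D$, and put
$$X=n^{e\dagger}\eta n^e,\qquad Y=n^{o\dagger}\eta n^o .$$
In (U) the $2\times2$ determinant is
$$\det\Gamma=W:=\frac{(X+Y)^2}{4(\operatorname{Im}\mu)^2}+\frac{(X-Y)^2}{4(\operatorname{Re}\mu)^2}. \tag{12}$$

In (O), order the points as $\mu,-\mu,\bar\mu,-\bar\mu$ and put $z=n^o\cdot n^o=-n^e\cdot n^e$. Then $\Gamma_{12}\Gamma_{34}=|z|^2$ and $-\Gamma_{13}\Gamma_{24}+\Gamma_{14}\Gamma_{23}=-W$. Completing the square, the Pfaffian is given by
$$-\operatorname{Pf}\Gamma=\frac{(X+\theta Y)^2}{\sin^2(\pi/k)}+Y^2-|z|^2,\qquad \theta=\cos\frac\pi k . \tag{13}$$

Up to relabelling the coordinates, the following five cases exhaust the possibilities left in Section 6.2.

**1. $sl(3)$ without (4).** Here $\eta$ is indefinite. Choose a real $c$ with $c^T\eta c=0$ and no zero entries. Take $\eta'=\eta$, $\alpha=h_1-h_2$ and $E_\alpha=E_{12}$. The first term of (11) is $2\sum\eta_jc_j^2h_j$. Its coefficients sum to zero and the third is nonzero, so it is not a multiple of $\alpha$. The last factor is $2\eta_1c_1c_2\neq0$. Hence (ii) holds for a suitable $q$.

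**2. $sl(3)$ with (4).** We may take $D=\operatorname{diag}(1,-1,1)$ and $\eta=\operatorname{diag}(1,\pm1,-1)$. Let $\alpha=h_1-h_2$, $E_\alpha=E_{12}$, $q=1$ and $c=(1,0,1)^T$. By (12), $\det\Gamma=0$ means $n_2=0$ and $|n_1|=|n_3|$. Now
$$n_2=e^{(x_1+x_2)/2}\big(e^{-i\alpha(x)C(\mu)}\big)_{21},\qquad C_{21}(\mu)=-\epsilon(\alpha)\mu\neq0 .$$
So near $0$, $n_2$ vanishes only on the line $\alpha(x)=0$. On that line $n=e^xc$, and $|n_1|=|n_3|$ only at $x=0$. Hence (i) holds.

**3. $so(5)$ without (4), with $\eta_1=\eta_2=-1$.** Take $q=0$ and the null vector $c=(1,1,2i,1,1)^T$. Then
$$n^\dagger\eta n=4-2\cosh2x_1-2\cosh2x_2,$$
and (i) holds.

**4. $so(5)$ with $\eta_1=-1$, $\eta_2=1$, either without (4) or with $D=\operatorname{diag}(1,1,-1,1,1)$.** In the reduced case $Y^2=|z|^2$. So in both cases the zeros of $\det\Gamma$ are those of $\tau=n^\dagger\eta'n$, where
$$\eta'=\operatorname{diag}(-1,1,\theta',1,-1).$$
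Here $\theta'=1$ without (4), and $\theta'=\theta$ with it. Take
$$\alpha=h_1,\qquad E_\alpha=E_{1,0}-E_{0,-1},\qquad c=\big(\sqrt{5+4\theta'},\,2,\,2,\,-1,\,0\big)^T .$$
The root $\alpha$ is odd in the reduced case, $c$ is null, and $\tau(0)=0$. The first term of (11) is $2(3h_2-c_1^2h_1)$, and the last factor is $-2c_1(1+\theta')\neq0$. Hence (ii) holds for a suitable $q$.

**5. $so(5)$ with $D=\operatorname{diag}(1,-1,1,-1,1)$ and $\eta_1=-1$.** Take $q=0$ and the null vector
$$c=\big(\sqrt{2+2\theta\eta_2},\,1,\,i\sqrt2,\,1,\,0\big)^T ,$$
whose first entry is nonzero because $0\le\theta<1$. Then $Y^2-|z|^2=4\sinh^22x_2$. On the line $x_2=0$ we have $X+\theta Y=c_1^2(1-e^{2x_1})$. By (13), (i) holds.

This completes the proof of Theorem 2. ∎

## 7. The 3-wave equations ($k=2$)

Let $\mathfrak g=sl(3)$, $D=\operatorname{diag}(1,-1,1)$ and $\eta=\operatorname{diag}(1,\epsilon_1,\epsilon_1\epsilon_2)$. Let $J=\operatorname{diag}(a_1,a_2,a_3)$ with $a_1>a_2>a_3$, and $K=\operatorname{diag}(b_1,b_2,b_3)$. Write
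$$a_{ij}=a_i-a_j,\qquad b_{ij}=b_i-b_j,\qquad \kappa=a_{12}b_{23}-a_{23}b_{12},$$
and assume $\kappa\ne0$, so that $J$ and $K$ span $\mathfrak a$. The reduced potentials are
$$Q_1=\begin{pmatrix}0&u_1&0\\-\epsilon_1\bar u_1&0&u_2\\0&-\epsilon_2\bar u_2&0\end{pmatrix},\qquad Q_2=wE_{13}-\epsilon_1\epsilon_2\bar wE_{31},\qquad w=u_3+\frac{a_{12}-a_{23}}{2a_{13}}u_1u_2 .$$
With $x=sJ+tK$, the off-diagonal entries of (2) give
$$
\begin{aligned}
i(a_{12}\partial_t-b_{12}\partial_s)u_1&=\kappa\epsilon_2\Big(\bar u_2u_3+\frac{a_{12}}{a_{13}}|u_2|^2u_1\Big),\\
i(a_{23}\partial_t-b_{23}\partial_s)u_2&=\kappa\epsilon_1\Big(\bar u_1u_3-\frac{a_{23}}{a_{13}}|u_1|^2u_2\Big),\\
i(a_{13}\partial_t-b_{13}\partial_s)u_3&=\frac{i\kappa}{a_{13}}\partial_s(u_1u_2)+\kappa\big(\epsilon_1|u_1|^2-\epsilon_2|u_2|^2\big)u_3\\
&\quad+\frac{\kappa}{a_{13}}\big(\epsilon_1a_{12}|u_1|^2+\epsilon_2a_{23}|u_2|^2\big)u_1u_2 .
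\end{aligned}\tag{14}
$$
The diagonal entries reduce to
$$\epsilon_1(a_{12}\partial_t-b_{12}\partial_s)|u_1|^2=\epsilon_2(a_{23}\partial_t-b_{23}\partial_s)|u_2|^2=2\kappa\epsilon_1\epsilon_2\operatorname{Im}(\bar u_1\bar u_2u_3), \tag{15}$$
which follows from the first two equations. Thus (14) is equivalent to (2). The new 3-wave equations of [3] are the two cases $\epsilon_1=\epsilon_2=\pm1$.

**Corollary.** *If $\epsilon_1=\epsilon_2$, then (14) has a unique smooth solution on $\mathbb R^2$ for arbitrary smooth data at $t=0$. If $\epsilon_1=-\epsilon_2$, then some smooth compactly supported data blow up at a finite positive time.*

*Proof.* The condition $\epsilon_1=\epsilon_2$ says that $\epsilon\equiv1$ or $\epsilon=\sigma$, so Theorem 2(b) and Lemma 2 apply. Otherwise we are in case 2 of Section 6.5, and Section 6.3 applies with the given $K$. ∎

By (15), the quantity
$$\int\big(\epsilon_1a_{12}|u_1|^2-\epsilon_2a_{23}|u_2|^2\big)\,ds$$
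is conserved for compactly supported smooth solutions. It is definite in $u_1,u_2$ exactly for the signs that blow up, and indefinite for the signs that are globally solvable.

## 8. Discussion and conclusions

For compact real forms, the RHP construction of [3], with one circle added to the contour, can be carried out for all data. It yields every global smooth solution on any given compact set. By uniqueness, periodic data give solutions periodic in the direction $J$.

For $k\geq2$ and rank at least two, Theorem 2 lists all the globally solvable cases among the reductions (1) and (4). This includes the $\mathbb Z_2$-reduced quadratic bundles on $so(5)$ introduced in [5].

The degree $k=1$ is excluded from Theorem 2 for a reason. The classical 3-wave system in the backscattering regime belongs to the noncompact form $su(2,1)$ and has no explosive instability [2]. For $k\ge2$, the second term in (11) lets a background wave make the singular set tangent to the direction $J$. This is why the ordering of the velocities no longer prevents blow-up.

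We have not treated reductions that act nontrivially on $\mathfrak a$, data of low regularity, or the long-time behaviour of the global solutions.

## References

1. V. E. Zakharov, S. V. Manakov, The theory of resonance interaction of wave packets in nonlinear media, *Zh. Eksp. Teor. Fiz.* **69** (1975), 1654–1673.
2. D. J. Kaup, A. Reiman, A. Bers, Space-time evolution of nonlinear three-wave interactions. I, *Rev. Mod. Phys.* **51** (1979), 275–309.
3. V. S. Gerdjikov, Riemann–Hilbert problems with canonical normalization and families of commuting operators, arXiv:1204.2928.
4. V. E. Zakharov, A. B. Shabat, Integration of nonlinear equations of mathematical physics by the method of inverse scattering. II, *Funkts. Anal. Prilozhen.* **13**, no. 3 (1979), 13–22.
5. V. S. Gerdjikov, On new types of integrable 4-wave interactions, arXiv:1302.1116.
6. V. S. Gerdjikov, R. I. Ivanov, A. A. Stefanov, Riemann–Hilbert problem, integrability and reductions, arXiv:1902.10276.
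7. V. S. Gerdjikov, A. A. Stefanov, Riemann–Hilbert problems, polynomial Lax pairs, integrable equations and their soliton solutions, *Symmetry* **15** (2023), 1933.
8. R. Beals, R. R. Coifman, Scattering and inverse scattering for first order systems, *Comm. Pure Appl. Math.* **37** (1984), 39–90.
9. C.-L. Terng, K. Uhlenbeck, Poisson actions and scattering theory for integrable systems, *Surveys in Differential Geometry* **4** (1998), 315–402.
10. C.-L. Terng, Applications of loop group factorization to geometric soliton equations, arXiv:math/0611065.
11. D. Brander, Loop group decompositions in almost split real forms and applications to soliton theory and geometry, arXiv:0805.1979.
12. X. Zhou, The Riemann–Hilbert problem and inverse scattering, *SIAM J. Math. Anal.* **20** (1989), 966–986.
13. X. Zhou, Direct and inverse scattering transforms with arbitrary spectral singularities, *Comm. Pure Appl. Math.* **42** (1989), 895–938.
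14. X. Zhou, Inverse scattering transform for systems with rational spectral dependence, *J. Differential Equations* **115** (1995), 277–303.
15. R. Jenkins, J. Liu, P. Perry, C. Sulem, Global existence for the derivative nonlinear Schrödinger equation with arbitrary spectral singularities, arXiv:1804.01506.
16. A. V. Mikhailov, The reduction problem and the inverse scattering method, *Physica D* **3** (1981), 73–117.
17. K. T.-R. McLaughlin, P. D. Miller, The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights, *Int. Math. Res. Pap.* (2006), 48673.
18. V. E. Zakharov, A. V. Mikhailov, On the integrability of classical spinor models in two-dimensional space-time, *Comm. Math. Phys.* **74** (1980), 21–40.
19. A. L. Sakhnovich, L. A. Sakhnovich, I. Ya. Roitberg, *Inverse Problems and Nonlinear Evolution Equations*, De Gruyter, Berlin, 2013.
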